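\documentclass[reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Flatness, positivity, and driven Cahn--Hilliard equations]{Flatness, positivity, and size-independent bounds for driven Cahn--Hilliard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that periodic solutions of the convective Cahn--Hilliard equation, in dimension at most three, eventually enter a ball in $L^\infty$ whose radius does not depend on the period, and that bounded data on the whole space give uniformly bounded solutions. The same holds for the slope in driven crystal growth and for the phase-field crystal equation. The proof rests on a strong maximum principle, with an exponentially small error, for slowly varying solutions of higher order parabolic equations.
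\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent Phase separation in an external field, and the faceting of a growing crystal, are described by the convective Cahn--Hilliard equation
\begin{equation}\label{cch}
 u_t-\lambda uu_x=(u^3-u-u_{xx})_{xx},
\end{equation}
where $\lambda$ is the strength of the driving \cite{Le90, GDN98}. For a surface of height $h$ over the plane, the corresponding isotropic model is
\begin{equation}\label{facet}
 h_t-\frac{\lambda}{2}|\nabla h|^2=\dv\bigl(|\nabla h|^2\nabla h-\nabla h\bigr)-\Delta^2h .
\end{equation}
Weakly driven solutions coarsen, while strongly driven ones appear to be chaotic. The formal limit $\lambda\to\infty$ is the Kuramoto--Sivashinsky equation \cite{GNDZ01, WORD03}.

\medskip

A basic question about such a system is whether its amplitude stays bounded as its size $L$ grows. The driving destroys the Lyapunov functional, and the fourth order term destroys the maximum principle. For the Kuramoto--Sivashinsky equation the question has a long history; see \cite{Ot09, GJO15} for averaged estimates with a logarithmic loss in $L$, and \cite{KS26} for recent polylogarithmic pointwise estimates. For \eqref{cch} and its three-dimensional version, absorbing balls and attractors were constructed by Eden and Kalantarov \cite{EK07a, EK07b} (see also \cite{EKZ13}). These constructions use integrals over a period, and the resulting bounds grow with $L$. We know of no earlier bound in $L^\infty$ that is independent of $L$.

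\medskip

The closest pointwise results concern equations without driving. Caffarelli and Muler \cite{CM95} proved an $L^\infty$ bound for the Cahn--Hilliard equation when the nonlinearity is linear outside a bounded interval. For the cubic nonlinearity and non-decaying data in $\R^3$, Pennant and Zelik \cite{PZ13} obtained bounds that grow polynomially in time. For \eqref{facet} with $\lambda=0$, Li, Qiao and Tang \cite{LQT17} showed that the maximum of the slope can increase, and asked whether it is controlled by its initial value alone.

\medskip

In this paper we obtain size-independent bounds for every strength of the driving. Let $d\le3$ and $m\ge1$. We consider on $\R^d$ the \emph{scalar} equation
\begin{equation}\tag{S}
 u_t+\dv g(u)=\Delta\bigl(f(u)+P(D)u\bigr),
\end{equation}
and the \emph{height} equation
\begin{equation}\tag{H}
 h_t+g(\nabla h)=\dv\bigl(f(\nabla h)+P(D)\nabla h\bigr),\qquad u=\nabla h .
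\end{equation}
Here $D=-i\nabla$ and
\begin{itemize}
\item $f(u)$ is $|u|^2u$ plus a polynomial of degree at most two;
\item $g$ is a polynomial of degree at most three, with values in $\R^d$ for (S) and in $\R$ for (H);
\item $P(\xi)$ is $|\xi|^{2m}$ plus a real even polynomial of degree at most $2m-2$.
\end{itemize}
The constant term of $P$ can be moved into $f$, and those of $f$ and $g$ do not affect $u$. We therefore assume that all three vanish. Besides \eqref{cch} and \eqref{facet}, this class contains the phase-field crystal equation $u_t=\Delta(u^3+ru+(1+\Delta)^2u)$ of \cite{EKHG02}, with or without driving.

\medskip

The substitution
\begin{equation}\label{scaling}
 u(x,t)=M\,U\bigl(M^{1/m}x,\,M^{2+2/m}t\bigr)
\end{equation}
preserves the terms $|u|^2u$ and $|\xi|^{2m}$. It multiplies a coefficient of degree $k$ in $f$, $g$, $P$ by $M^{k-3}$, $M^{k-3-1/m}$, $M^{k/m-2}$, respectively. Thus each of the remaining, \emph{lower order}, coefficients $c$ is multiplied by some $M^{-b}$ with $b\ge 1/m$. Let $\beta$ be the largest of the numbers $|c|^{1/b}$. For \eqref{cch} and \eqref{facet}, $\beta=\max\{1,\sqrt{|\lambda|/2}\}$.

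\begin{theorem}\label{bounded}
There is a constant $C_*$, depending only on $d$ and $m$, with the following property. Let $u_0\in L^\infty(\R^d)$ (a gradient, in the case of \textup{(H)}). Then the mild solution of \textup{(S)} or \textup{(H)} with $u(0)=u_0$ is global, and
\[
 \sup_{t\ge0}\|u(t)\|_\infty\le C_*\bigl(\|u_0\|_\infty+\beta\bigr).
\]
\end{theorem}

\begin{theorem}\label{absorbing}
Suppose, in addition, that $u_0$ is periodic with respect to some lattice and has mean $\bar u$. Then, whatever the lattice and the size of $u_0$,
\[
 \limsup_{t\to\infty}\|u(t)\|_\infty\le\max\{|\bar u|,\,C_*\beta\}.
\]
If $|\bar u|\ge C_*\beta$, then $u(t)\to\bar u$ uniformly.
\end{theorem}

In particular, the attractors of \eqref{cch} with zero mean lie in the ball of radius $C_*(1+\sqrt{|\lambda|})$ in $L^\infty$, for all periods.

\medskip

The proof examines the solution at a point where it attains its largest value so far. After the rescaling \eqref{scaling}, the lower order terms are small, and a Liouville theorem shows that the solution is \emph{flat}: its derivatives are small. Flatness does not by itself exclude slow growth. Indeed, the driving acts for an unlimited time, and on large scales it dominates the diffusion. The second ingredient is \emph{positivity}. The distance to the maximum is a nonnegative function that nearly solves a linear equation with constant coefficients. We show that if it vanishes at one point, then a time $T$ earlier it was already exponentially small in $T$ somewhere. Hence a large maximum cannot have been built up from smaller data.

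\medskip

Several of the tools are borrowed. Rescaling at a maximum to produce an ancient solution is a standard device (see, e.g., \cite{KNSS09}). Our Liouville theorem combines the compactness method of Avellaneda and Lin \cite{AL87} with DiBenedetto's intrinsic scaling \cite{DiB93}. The kernel estimates use Cram\'er's exponential tilting.

\medskip

Section 2 establishes flatness, and Section 3 the strong maximum principle. Section 4 contains the proofs of the two theorems and some remarks on their scope.

\section{Flatness}

\noindent To treat (S) and (H) together, let $\cD=\nabla$ in the first case and $\cD=\dv$ in the second, and let $\cD^*$ be the formal adjoint. Throughout, $u$ is a scalar in the first case and a curl-free field in the second, so that $\cD^*\cD u=-\Delta u$. Both equations read
\[
 u_t+\cD^*\cD\bigl(f(u)+P(D)u\bigr)=\cD^*g(u).
\]
For a constant $\nu$ (a number or a vector), the scalar $z=\nu\cdot u$ satisfies
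\begin{equation}\label{component}
 z_t+g'(u)\cdot\nabla z=\dv\bigl(f'(u)\nabla z\bigr)+\Delta P(D)z .
\end{equation}
For (H), this follows by differentiating in the direction $\nu$; there $f'$ is the Jacobian matrix of $f$.

\medskip

Apart from $u_t$ and $(-\Delta)^{m+1}u$, every term in the equation is a derivative of order at most $2m$ of a polynomial in $u$. Duhamel's formula therefore gives the usual $L^\infty$ theory. There is a unique local mild solution, which is smooth for $t>0$ and continues as long as it is bounded. Moreover, if $|u|\le1$ on $[0,t_*]$ and the lower order coefficients are at most $1$ in modulus, then
\begin{equation}\label{local}
 \|u(t)\|_\infty\le Ce^{Ct}\|u_0\|_\infty,\qquad
 \|\nabla^ku(t)\|_\infty\le C_k(1+t^{-k})\qquad(0<t\le t_*).
\end{equation}
Unless indicated otherwise, constants depend only on $d$ and $m$.

\medskip

Dropping the lower order terms leads to the case $\eps=1$ of
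\begin{equation}\label{model}
 u_t+\cD^*\cD\mu=0,\qquad \mu=|u|^2u+\eps(-\Delta)^mu .
\end{equation}

\begin{theorem}\label{liouville}
Every bounded smooth solution of \eqref{model} with $\eps=1$ on $\R^d\times(-\infty,0]$ is constant.
\end{theorem}

The proof compares \eqref{model} on large scales with the second order equation obtained for $\eps=0$. Write
\[
 Q(\rho,A)=B_\rho\times(-\rho^2A^{-2},0],\qquad Q_\rho=Q(\rho,1),
\]
and, for a constant $c$, define the excess
\[
 \cE(u,c;Q)=\frac1{|Q|}\iint_Q\bigl(|u-c|^2+|u-c|^4\bigr).
\]
We first need local estimates that are uniform in $\eps$.

\begin{lemma}\label{energy}
Let $u$ be a smooth solution of \eqref{model} in $Q_1$, with $0<\eps\le1$.

\textup{(a)} If $|c|\le K$, then
\[
 \sup_{-9/16<t\le0}\int_{B_{3/4}}|u-c|^2+\iint_{Q_{3/4}}\bigl(|u|^2|\nabla u|^2+\eps|\nabla^{m+1}u|^2\bigr)\le C(K)\,\cE(u,c;Q_1).
\]

\textup{(b)} If $\iint_{Q_1}|u|^4\le K$, then
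\[
 \sup_{-1/4<t\le0}\int_{B_{1/2}}|u|^4+\iint_{Q_{1/2}}\bigl(|\cD\mu|^2+|\mu|^2+|u|^6\bigr)\le C(K).
\]
\end{lemma}

\begin{proof}
Let $N=2m+1$, and let $\|\cdot\|$ denote the norm in $L^2_x$. For a cut-off $\zeta$, integration by parts gives the interpolation inequality
\begin{equation}\label{interp}
 \|\zeta^{n-k+j}\nabla^jw\|\le\vartheta\|\zeta^n\nabla^kw\|+C_\vartheta\|w\|_{L^2(\operatorname{supp}\zeta)}\qquad(j<k\le n,\ \vartheta>0).
\end{equation}

(a) By \eqref{component}, each component $w_k$ of $w=u-c$ solves
\[
 \partial_tw_k=\dv\bigl(a(u)\nabla w_k\bigr)-\eps(-\Delta)^{m+1}w_k,
\]
where $a$ is the derivative of $|u|^2u$, so that $|u|^2\le a(u)\le3|u|^2$. Multiply by $w_k\zeta^{2N}$, with $\zeta$ a space-time cut-off. By Young's inequality, the error from the first term is at most $C\int|u|^2|w|^2\le C(K)\int(|w|^2+|w|^4)$. By \eqref{interp}, the second term contributes at most $-\frac\eps2\|\zeta^N\nabla^{m+1}w\|^2+C\int|w|^2$.

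\medskip

(b) Now let $\zeta=\zeta(x)$ equal $1$ on $B_{1/2}$ and be supported in $B_{3/4}$. Set
\[
 \mathcal F=\frac14\int|u|^4\zeta^{2N}+\frac\eps2\int|\nabla^m(\zeta^Nu)|^2,
\]
\[
 X=\|\zeta^N\cD\mu\|,\qquad Y=\eps\|\zeta^{N-1}\nabla^{2m}u\|,\qquad Z=\|\zeta^{N-1}|u|^3\|+\|u\|_{L^2(B_{3/4})}.
\]
With $R=\eps\zeta^N[(-\Delta)^m,\zeta^N]u$, we have
\[
 \mathcal F'=-\int\cD\mu\cdot\cD(\zeta^{2N}\mu+R)\le-X^2+CX(Y+Z).
\]
Here we used $\|\zeta^{N-1}\mu\|\le C(Y+Z)$, the bound
\[
 |\nabla R|\le C\eps\sum_{j\le2m}\zeta^{2N-1-(2m-j)}|\nabla^ju|,
\]
and \eqref{interp}. Next, integration by parts and \eqref{interp} give
\[
 Y^2\le C\eps^2\|\zeta^{N-1}\Delta^mu\|^2+CZ^2
 =C\eps\int(\mu-|u|^2u)\cdot(-\Delta)^mu\,\zeta^{2N-2}+CZ^2 .
\]
In the term containing $\mu$, write $(-\Delta)^mu=\cD^*\cD(-\Delta)^{m-1}u$ and integrate by parts once. This yields
\[
 Y^2\le C(X+Y+Z)\,\eps\|\zeta^{N-2}\nabla^{2m-1}u\|+CYZ+CZ^2 .
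\]
By \eqref{interp}, $Y\le\vartheta X+C_\vartheta Z$ for every $\vartheta>0$. Consequently,
\[
 \mathcal F'+\tfrac12X^2\le CZ^2 .
\]
Finally, by the embedding $H^1\subset L^4$,
\[
 \int|u|^6\zeta^{2N-2}\le\Bigl(\int|u|^4\zeta^{2N}\Bigr)^{1/2}\Bigl(\int_{B_{3/4}}|u|^8\Bigr)^{1/2}
 \le C\mathcal F^{1/2}\,\bigl\||u|^2\bigr\|_{H^1(B_{3/4})}^2 .
\]
Thus $Z^2\le\ell(t)(1+\mathcal F)$, and part (a) with $c=0$ bounds the integrals of both $\ell$ and $\mathcal F$ over $(-9/16,0)$. Apply Gronwall's inequality from a time in $(-9/16,-1/4)$ at which $\mathcal F\le C(K)$. It bounds $\mathcal F$, and the integral of $X^2+Y^2+Z^2$, on $(-1/4,0]$.
\end{proof}

For $\eps=0$, equation \eqref{model} is the porous medium equation $u_t=\Delta u^3$ in case (S), and the $p$-Laplace equation $h_t=\dv(|\nabla h|^2\nabla h)$ in case (H). We use the following classical regularity result. See \cite{DiB83, DGV12, Li20} for signed solutions of the first equation, and \cite{DF85} and \cite[Chapters VIII--IX]{DiB93} for the second.

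\begin{theorem}\label{classical}
Let $u$ be a weak solution of \eqref{model} with $\eps=0$ in $Q_{1/2}$, such that $u\in L^\infty_tL^4_x$, $|u|u\in L^2_tH^1_x$ and $\cD(|u|^2u)\in L^2$. Then $u$ is continuous on $\overline{Q_{1/4}}$. Its supremum and its modulus of continuity there are controlled by these norms.
\end{theorem}

In the next two lemmas, $u$ is a smooth solution of \eqref{model} in $Q_1$, and $H(u)=|u|u$. Recall that $|H(u)-H(u')|$ is comparable to $(|u|+|u'|)|u-u'|$.

\begin{lemma}\label{degenerate}
There is a constant $C_0$ with the following property. For every $\delta>0$ there are $\theta\in(0,\frac18]$ and $\eps_0>0$ such that, if $\eps\le\eps_0$ and the mean of $|u|^4$ over $Q_1$ is at most $1$, then one of the following holds:

\textup{(i)} the mean of $|u|^4$ over $Q(\theta,\frac12)$ is at most $2^{-4}$;

\textup{(ii)} $\cE(u,c;Q_\theta)\le\delta^2$ for some $c$ with $\frac14\le|c|\le C_0$.
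\end{lemma}

\begin{proof}
Consider a sequence of such solutions $u_n$ with $\eps_n\to0$. By Lemma \ref{energy}, in $Q_{1/2}$ the functions $H(u_n)$ are bounded in $L^2_tH^1_x$, the functions $\partial_tu_n$ in $L^2_tH^{-1}_x$, and the functions $u_n$ in $L^6$. The first bound controls spatial translations of $u_n$. Hence a subsequence converges in $L^4(Q_{1/2})$. The limit $u$ satisfies the hypotheses of Theorem \ref{classical} with universal bounds. So $|u|\le C_0$ in $Q_{1/4}$, with a universal modulus of continuity.

Assume, as we may, that $\delta\le\frac12$. Choose $\theta$ so that this modulus guarantees $|u-c|\le\delta/4$ on $Q(\theta,\frac12)$, where $c=u(0,0)$. If $|c|<\frac14$, then (i) holds for large $n$; otherwise (ii) does. Since $\theta$ does not depend on the sequence, the lemma follows by contradiction.
\end{proof}

\begin{lemma}\label{nondegenerate}
There are $\theta_1\in(0,\frac14]$ and $\delta_1,\eps_1,C_1>0$ with the following property. If $\eps\le\eps_1$, $\frac18\le|c|\le C_0+1$ and $\cE(u,c;Q_1)=\delta^2\le\delta_1^2$, then there is $c'$ with
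\[
 |c'-c|\le C_1\delta,\qquad \cE(u,c';Q_{\theta_1})\le\delta^2/4 .
\]
\end{lemma}

\begin{proof}
Consider sequences with $\eps_n\to0$, $0<\delta_n\to0$ and $c_n\to c$. Put
\[
 W_n=\frac{u_n-c_n}{\delta_n},\qquad V_n=\frac{H(u_n)-H(c_n)}{\delta_n}.
\]
Since $|c_n|\ge\frac18$, the quantity $|V_n|$ is comparable to $|W_n|+\delta_n|W_n|^2$. By Lemma \ref{energy}(a), in $Q_{3/4}$ the sequence $W_n$ is bounded in $L^\infty_tL^2_x$, and $V_n$ is bounded in $L^2_tH^1_x\cap L^\infty_tL^1_x$. From
\[
 \int|V|^{5/2}\le\Bigl(\int|V|^4\Bigr)^{1/2}\Bigl(\int|V|\Bigr)^{1/2}
\]
we see that $V_n$ is bounded in $L^{5/2}$. Moreover,
\begin{equation}\label{linearize}
 \bigl(|u_n|^2u_n-|c_n|^2c_n\bigr)/\delta_n=a(c_n)W_n+O(\delta_n)\quad\text{in }L^1 .
\end{equation}
So $\partial_tW_n$ is bounded in $L^1_tW_x^{-2m-2,1}$.

If $|u_n|\ge|c_n|/2$ at one of two points, the increment of $W_n$ between them is at most a constant times that of $V_n$. On the set $\{|u_n|<|c_n|/2\}$ we have $|W_n|\le C\delta_n|W_n|^2$. Hence a spatial translation by $y$ changes $W_n$ by at most $C(|y|+\delta_n)$ in $L^1_{\rm loc}$. It follows that a subsequence converges almost everywhere to some $W$. By the $L^{5/2}$ bound, $W_n\to W$ in $L^2(Q_{1/2})$ and $\delta_n^2|W_n|^4\to0$ in $L^1(Q_{1/2})$.

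By \eqref{linearize}, the components of $W$ solve the heat equation with the constant positive matrix $a(c)$. The norm of $W$ in $L^2(Q_{1/2})$ is universally bounded. Thus $|W(0,0)|\le C$, and $|W-W(0,0)|\le C\theta_1$ on $Q_{\theta_1}$. Fix $C_1$ large and $\theta_1$ small accordingly. Then $c_n'=c_n+\delta_nW(0,0)$ has the required properties for large $n$, and the lemma follows by contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
By scaling we may assume $|u|\le1$. Decrease $\delta_1$ so that $2C_1\delta_1\le\frac18$, and take $\theta,\eps_0$ from Lemma \ref{degenerate} with $\delta=\delta_1$. Decrease $\eps_0$ so that $\eps_0\le\eps_1$ and $4\eps_0\le\min\{\theta,\theta_1\}^{2m}$. The function
\[
 u_{\rho,A}(x,t)=A^{-1}u(\rho x,\rho^2A^{-2}t)
\]
solves \eqref{model} with $\eps=A^{-2}\rho^{-2m}$.

Start from $(\rho,A)=(R,1)$ with $R$ large, and apply Lemma \ref{degenerate} to $u_{\rho,A}$. If (i) holds, replace $(\rho,A)$ by $(\theta\rho,A/2)$ and repeat. The first time that (i) fails, replace $(\rho,A)$ by $(\theta\rho,A)$. From then on, apply Lemma \ref{nondegenerate}, replacing $\rho$ by $\theta_1\rho$ at each step. The constants $c$ move by at most $2C_1\delta_1\le\frac18$ in total, so that lemma remains applicable. Stop the whole procedure as soon as $\eps>\eps_0$.

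Suppose that (i) was used $j$ times and Lemma \ref{nondegenerate} was used $k$ times. At the end,
\[
 A=2^{-j},\qquad \eps_0<A^{-2}\rho^{-2m}\le1,\qquad\iint_{Q_1}|u_{\rho,A}|^4\le C .
\]
Each step increases $\eps$ by a bounded factor, so $j+k\to\infty$ as $R\to\infty$.

If $j\to\infty$ along a sequence of radii $R$, then $A\to0$ and $\rho\to\infty$. By Lemma \ref{energy}(b),
\begin{equation}\label{subcritical}
 \int_{B_{\rho/2}}|u(x,0)|^4\,dx\le CA^4\rho^d\le CA^{4-d/m}\longrightarrow0,
\end{equation}
so $u(\cdot,0)=0$. Otherwise $j$ stays bounded and $k\to\infty$. Then the cylinders $Q(\rho,A)$ are bounded and contain $Q_1$, and the excess of $u_{\rho,A}$ is at most $4^{-k}\delta_1^2$. Hence $u$ is constant in $Q_1$.

In both cases $\nabla u(0,0)=0$. The origin can be moved to any point, so $\nabla u\equiv0$, and then $u_t\equiv0$.
\end{proof}

\begin{corollary}\label{flat}
For every $\sigma>0$ there are $\eta_0\in(0,1]$ and $T_0\ge1$ with the following property. Let $U$ solve \textup{(S)} or \textup{(H)} on $\R^d\times(0,t_*]$, with $|U|\le1$ and with lower order coefficients at most $\eta_0$ in modulus. Then $|\nabla U|+|\nabla^2U|\le\sigma$ for $T_0\le t\le t_*$.
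\end{corollary}

\begin{proof}
Otherwise, take a sequence of counterexamples with $\eta_0\to0$ and $T_0\to\infty$, and translate the offending points to the origin. By \eqref{local}, a subsequence converges to a nonconstant bounded ancient solution of \eqref{model} with $\eps=1$.
\end{proof}

\section{Positivity}

\noindent Let $\Gamma$ be a symmetric matrix with eigenvalues in $[\frac12,4]$. Let $P$ be as before, with coefficients at most $1$ in modulus apart from those of $|\xi|^{2m}$. We consider
\[
 \mathcal L=\sum_{i,j}\Gamma_{ij}\partial_i\partial_j+\Delta P(D),
\]
and assume that its symbol $-q$ satisfies
\begin{equation}\label{symbol}
 q(\xi)=\xi\cdot\Gamma\xi+|\xi|^2P(\xi)\ge\tfrac14\bigl(|\xi|^2+|\xi|^{2m+2}\bigr).
\end{equation}
Note that every term of $\Delta P(D)$ has order at least four. For $v\ge0$ and $k>0$, write
\[
 \omega(x,t)=\int_{B_1(x)}v(y,t)\,dy,\qquad\varphi_k(x)=\exp\bigl(-\sqrt{1+k^2|x|^2}\bigr).
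\]
The following proposition replaces the strong maximum principle.

\begin{proposition}\label{strong}
There are positive constants $\sigma,\kappa,c_*,C$ with the following property. Let $v$ be smooth on $\R^d\times[-T,0]$, with bounded derivatives. Suppose that
\[
 0\le v\le2,\qquad|\nabla v|\le\sigma,\qquad|v_t-\mathcal Lv|\le\sigma\omega^{5/4},\qquad v(0,0)=0 .
\]
Then
\[
 \int v(x,0)\varphi_\kappa(x)\,dx\le e^{-c_*T}\qquad\text{and}\qquad\inf_xv(x,-T)\le Ce^{-c_*T}.
\]
\end{proposition}

The kernel $K_s$ of $e^{s\mathcal L}$ is real and even, but it changes sign. For large $s$, however, it is positive on a ball of radius proportional to $s$.

\begin{lemma}\label{kernel}
There are positive constants $\kappa_0,c_1,s_0,c,C$ such that
\begin{align}
 \int|K_s(x)|e^{2\kappa|x|}\,dx&\le C_\kappa e^{C\kappa^2s}&&(s>0,\ 0<\kappa\le\kappa_0),\label{Ka}\\
 \int_{|x|>c_1s}|K_s(x)|\,dx&\le Ce^{-cs}&&(s\ge1),\label{Kb}\\
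 K_s(x)&\ge cs^{-d/2}e^{-C|x|^2/s}&&(s\ge s_0,\ |x|\le c_1s).\label{Kc}
\end{align}
\end{lemma}

\begin{proof}
For $\theta\in\R^d$, the number $\Lambda(\theta)=-q(i\theta)=\theta\cdot\Gamma\theta+O(|\theta|^4)$ is real. The polynomial $\operatorname{Re}q(\xi+i\theta)-q(i\theta)-q(\xi)$ is even in $\xi$ and in $\theta$, and vanishes when either is zero. So it is $O\bigl(|\theta|^2(|\xi|^2+|\xi|^{2m})\bigr)$ for $|\theta|\le1$. By \eqref{symbol}, there is $\theta_0>0$ such that
\begin{equation}\label{tilt}
 \operatorname{Re}q(\xi+i\theta)-q(i\theta)\ge\tfrac18|\xi|^2\qquad(|\theta|\le\theta_0).
\end{equation}
Shifting the contour in the Fourier integral gives
\begin{equation}\label{shift}
 K_s(x)=\frac{e^{s\Lambda(\theta)-\theta\cdot x}}{(2\pi)^d}\int e^{-s\Theta(\xi)}\,d\xi,\qquad
 \Theta(\xi)=q(\xi+i\theta)-q(i\theta)-\frac{i\xi\cdot x}{s}.
\end{equation}

Choose $\theta$ near $0$ with $\nabla\Lambda(\theta)=x/s$. This is possible for $|x|\le c_1s$, and $|\theta|\le C|x|/s$. Then
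\[
 \Theta(\xi)=\tfrac12\xi\cdot\nabla^2\Lambda(\theta)\xi+O(|\xi|^3)\qquad\text{near }\xi=0 .
\]
By \eqref{tilt} and dominated convergence, $s^{d/2}\int e^{-s\Theta}$ approaches $(2\pi)^{d/2}\det(\nabla^2\Lambda(\theta))^{-1/2}$ as $s\to\infty$, uniformly in $\theta$. This proves \eqref{Kc}.

Choosing instead $\theta$ parallel to $x$, we obtain
\[
 |K_s(x)|\le Ce^{Cb^2s-b|x|}\qquad(s\ge1,\ 0\le b\le\theta_0).
\]
Taking $b$ small compared with $c_1$ gives \eqref{Kb}, and $b=3\kappa$ gives \eqref{Ka} for $s\ge1$. For $s\le1$, put $r=s^{1/(2m+2)}$. Rescaling $\xi$ by $r$ and shifting by a unit vector gives $|K_s(x)|\le Cr^{-d}e^{-|x|/r}$, which yields \eqref{Ka} in this range as well.
\end{proof}

The idea of the proof of Proposition \ref{strong} is to compare the mass of $v$ against the two weights $\varphi_\kappa$ and $\varphi_{2\kappa}$. Since $v(0,0)=0$, the second mass is smaller than the first by a power. On the other hand, a long stretch of diffusion makes the two masses almost comparable.

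\begin{proof}[Proof of Proposition \ref{strong}]
The constants are chosen in the following order: $\vartheta$ small, $\kappa$ small, $a_0$ large, and $\sigma\le\kappa^4$ small. Constants written $C_\kappa$ may depend on $\kappa$; the others do not. Let $E=v_t-\mathcal Lv$.

\medskip

\emph{Step 1: weighted masses.} Let $G_s$ be the Gaussian kernel of the second order part of $\mathcal L$. For $k\in\{\kappa,2\kappa\}$, put $\Psi^k_s=G_s*\varphi_k$ and
\[
 J_k(s)=\int v(x,-s)\varphi_k(x)\,dx,\qquad I_k(s)=\int v(x,-s)\Psi_s^k(x)\,dx .
\]
Each of the weights $\Psi=\varphi_k,\Psi^k_s$ is positive and satisfies $|\nabla^j\Psi|\le C_j\kappa^j\Psi$. In particular, $\int\omega\Psi\le C\int v\Psi$. Since $\omega$ is bounded, we get $\int|E|\Psi\le C\sigma\int v\Psi$. In the derivative of $I_k$ the second order terms cancel:
\[
 I_k'=-\int v\,\Delta P(D)\Psi_s^k-\int E\Psi_s^k .
\]
Therefore
\begin{equation}\label{gronwall}
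 |J_k'|\le C_2\kappa^2J_k,\qquad|I_k'|\le C_2\kappa^4I_k,\qquad I_k(0)=J_k(0).
\end{equation}

The Gaussian satisfies
\[
 e^{-|y||z|/s-|z|^2/2s}\le\frac{G_s(y-z)}{G_s(y)}\le e^{|y||z|/s}.
\]
So, for $s\ge1$ and $|y|\le\kappa s/2$, both $\Psi_s^\kappa(y)$ and $\Psi^{2\kappa}_s(y)$ are comparable to $G_s(y)$, with constants depending on $\kappa$. The integral of $\Psi_s^\kappa$ over $|y|>\kappa s/2$ is at most $C_\kappa e^{-c_2\kappa^2s}$, for some $c_2\in(0,1]$. Hence
\begin{equation}\label{compare}
 I_\kappa(s)\le C_\kappa\bigl(I_{2\kappa}(s)+e^{-c_2\kappa^2s}\bigr)\qquad(1\le s\le T).
\end{equation}

Write $J_\kappa(0)=e^{-a}$. Since $v(x,0)\le\sigma|x|$, we have $a\ge a_0$ once $\sigma$ is small. We claim that
\begin{equation}\label{claim}
 a>\tfrac12c_2\kappa^2T .
\end{equation}
Assume the opposite. Then the times $\tau=\vartheta a/\kappa^2$ and $\tau'=2a/(c_2\kappa^2)$ are both at most $T$.

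\medskip

\emph{Step 2: the narrow weight gains a power.} For $0\le s\le\tau$, \eqref{gronwall} gives
\[
 J_\kappa(s)\le e^{-(1-C_2\vartheta)a},\qquad\omega(x,-s)\le Ce^{\kappa|x|}e^{-(1-C_2\vartheta)a}.
\]
By Duhamel's formula,
\[
 0=v(0,0)=\int K_\tau(y)v(y,-\tau)\,dy+\int_0^\tau\!\!\int K_s(y)E(y,-s)\,dy\,ds .
\]
By \eqref{Ka}, the last term is at most $C_\kappa\tau e^{-(5/4-C\vartheta)a}$ in modulus. By \eqref{Kb}, the region $|y|>c_1\tau$ contributes at most $Ce^{-c\tau}\le Ce^{-2a}$ to the first integral, when $\kappa$ is small. On the rest of that integral, $K_\tau$ is positive.

Let $r=\rho\sqrt{a\tau}=\rho\sqrt\vartheta\,a/\kappa$, where $\rho>0$ is a constant so small that \eqref{Kc} gives $K_\tau\ge c\tau^{-d/2}e^{-a/16}$ on $B_r$. (We have $r\le c_1\tau$ when $\kappa$ is small.) For $\vartheta$ small and $a\ge a_0$, it follows that
\[
 \int_{B_r}v(y,-\tau)\,dy\le e^{-9a/8}.
\]
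Outside $B_r$ we use $\varphi_{2\kappa}\le e^{1-\kappa r}\varphi_\kappa$, and obtain
\[
 J_{2\kappa}(\tau)\le e^{-9a/8}+e^{1-(1+\rho\sqrt\vartheta-C_2\vartheta)a}.
\]
Now $J_{2\kappa}(0)\le e^{C_2\vartheta a}J_{2\kappa}(\tau)$. Require also that $4C_2\vartheta\le\rho\sqrt\vartheta\le\frac18$. Then
\begin{equation}\label{gain}
 J_{2\kappa}(0)\le4e^{-(1+\gamma)a},\qquad\gamma=\tfrac12\rho\sqrt\vartheta .
\end{equation}
The essential point is that $\gamma$ does not depend on $\kappa$.

\medskip

\emph{Step 3: the two weights are almost comparable.} Use \eqref{gronwall} for $I_\kappa$, then \eqref{compare} at $s=\tau'$, then \eqref{gronwall} for $I_{2\kappa}$. This gives
\[
 e^{-a}=I_\kappa(0)\le C_\kappa e^{2C_2\kappa^4\tau'}\bigl(J_{2\kappa}(0)+e^{-2a}\bigr).
\]
Choose $\kappa$ so that $4C_2\kappa^2/c_2\le\gamma/2$. Then $2C_2\kappa^4\tau'\le\gamma a/2$, and \eqref{gain} yields
\[
 e^{-a}\le C_\kappa e^{-(1+\gamma/2)a}.
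\]
This is false for $a\ge a_0$, which proves \eqref{claim}.

\medskip

The first assertion, with $c_*=c_2\kappa^2/4$, follows from \eqref{claim}. Since $\int\Psi_T^\kappa=\int\varphi_\kappa$, the second follows from
\[
 \inf_xv(x,-T)\int\varphi_\kappa\le I_\kappa(T)\le e^{C_2\kappa^4T-a}\le e^{-c_*T}.\qedhere
\]
\end{proof}

\section{Proof of the theorems and some remarks on their scope}

\noindent We first combine the two previous sections.

\begin{lemma}\label{record}
There are $\eta_0>0$ and $T_0\ge1$ with the following property. Let $U$ solve \textup{(S)} or \textup{(H)} on $\R^d\times(0,T_0+T]$, with $|U|\le1$ and with lower order coefficients at most $\eta_0$ in modulus. Suppose that $\nu=U(0,T_0+T)$ has modulus $1$. Then
\[
 \|U(T_0)\|_\infty\ge1-Ce^{-c_*T}\qquad\text{and}\qquad\int|U(x,T_0+T)-\nu|^2\varphi_\kappa\,dx\le2e^{-c_*T}.
\]
\end{lemma}

\begin{proof}
Take $\eta_0$ and $T_0$ from Corollary \ref{flat}, applied with a small number $\sigma'$ in place of $\sigma$. Shift time so that the final time is $0$, and pass to the frame moving with the constant velocity $g'(\nu)$. In these variables let $v=1-\nu\cdot U$. Then
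\[
 0\le v\le2,\qquad v(0,0)=0,\qquad|U-\nu|^2\le2v .
\]
By \eqref{component}, $v_t=\mathcal Lv+E$, where $\Gamma$ is the symmetric part of $f'(\nu)$ and
\[
 E=\dv\bigl((f'(U)-f'(\nu))\nabla v\bigr)-\bigl(g'(U)-g'(\nu)\bigr)\cdot\nabla v .
\]
The eigenvalues of $\Gamma$ are within $C\eta_0$ of $1$ or $3$. So $\mathcal L$ meets the requirements of Section 3 when $\eta_0$ is small. Furthermore,
\[
 |E|\le C\bigl(|U-\nu|+|\nabla U|\bigr)\bigl(|\nabla v|+|\nabla^2v|\bigr).
\]

On $[-T,0]$, all derivatives of $U$ are bounded by \eqref{local}, independently of $\sigma'$. On the ball $B_1(x)$, the $L^1$ norm of $v$ is $\omega$, and that of $U-\nu$ is at most $C\omega^{1/2}$. The Gagliardo--Nirenberg inequality therefore gives
\[
 |\nabla v|+|\nabla^2v|\le C\omega^{14/15},\qquad|U-\nu|+|\nabla U|\le C\omega^{7/15}.
\]
Thus $|E|\le C\omega^{7/5}$. By flatness, also $|E|\le C\sigma'$ and $|\nabla v|\le\sigma'$. Interpolating the two bounds for $E$,
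\[
 |E|\le C(\sigma')^{3/28}\omega^{5/4}.
\]
For $\sigma'$ small, Proposition \ref{strong} applies and gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Fix $T_1$ so that $Ce^{-c_*T_1}\le\frac14$ in Lemma \ref{record}. Let $M$ be the supremum of $|u|$ over $\R^d\times[0,t_1]$, where $t_1$ is any time before the end of the existence interval. Suppose that $M>C_*(\|u_0\|_\infty+\beta)$, and define $U$ by \eqref{scaling}.

Then $\sup|U|=1$ and $\|U(0)\|_\infty\le1/C_*$. The lower order coefficients of the equation for $U$ are at most $C_*^{-1/m}$ in modulus. Choose $C_*$ so large that $C_*^{-1/m}\le\eta_0$ and that \eqref{local} forces $\|U(t)\|_\infty\le\frac12$ for $t\le T_0+T_1$.

There are points $(x_n,t_n)$ with $|U(x_n,t_n)|\to1$ and $t_n\to t_*\ge T_0+T_1$. By \eqref{local}, a subsequence of the translates $U(\cdot+x_n,\cdot)$ converges to a solution $\widetilde U$ on $\R^d\times(0,t_*]$. It satisfies
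\[
 |\widetilde U|\le1,\qquad|\widetilde U(0,t_*)|=1,\qquad\|\widetilde U(T_0)\|_\infty\le\tfrac12 .
\]
But Lemma \ref{record} gives $\|\widetilde U(T_0)\|_\infty\ge\frac34$, a contradiction. This proves the bound, and with it global existence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absorbing}]
Let $M=\limsup_{t\to\infty}\|u(t)\|_\infty$, which is finite by Theorem \ref{bounded}. Suppose that $M>C_*\beta$. Choose $t_n\to\infty$ and $x_n$ with $|u(x_n,t_n)|\to M$. A subsequence of $u(\cdot+x_n,\cdot+t_n)$ converges to a periodic solution $\tilde u$, defined for all times, with
\[
 |\tilde u|\le M=|\tilde u(0,0)| .
\]
The mean is conserved, so $\tilde u$ has mean $\bar u$.

Rescale $\tilde u$ by \eqref{scaling}. Lemma \ref{record} applies with every $T$, and its second assertion shows that $\tilde u(\cdot,0)$ is constant. Hence $M=|\bar u|$, which proves the first statement.

If $|\bar u|\ge C_*\beta$, then every limit of $u(t)$ as $t\to\infty$ has mean $\bar u$ and modulus at most $|\bar u|$. Such a function is identically $\bar u$.
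\end{proof}

\begin{remark}
The bounds are also uniform in the width of the interfaces. In
\[
 u_t+\dv g(u)=\Delta(u^3-u-\eps^2\Delta u),
\]
rescaling $x$ by $\eps$ and $t$ by $\eps^2$ sets $\eps=1$ and multiplies $g$ by $\eps$. So the same estimates hold for all $0<\eps\le1$, and likewise for (H). When $g=0$, this gives the bound $F(\|\nabla h_0\|_\infty,d)$ proposed in \cite{LQT17}. The examples in that paper show that $C_*$ cannot be taken equal to $1$.
\end{remark}

\begin{remark}
The constant $C_*$ comes from compactness and is not explicit. The restriction on the dimension was used only in Section 2, through the embedding $H^1\subset L^4$ and in \eqref{subcritical}. Proposition \ref{strong} holds in every dimension, and it does not refer to the structure of the nonlinearity.
\end{remark}

Finally, we point out what the argument does not give. The Kuramoto--Sivashinsky equation arises from \eqref{cch} by setting $w=\lambda u$ and letting $\lambda\to\infty$. Our absorbing ball for $w$ has radius of order $\lambda^{3/2}$, so nothing survives in the limit. The method needs the second order diffusion to be positive at the largest value of the solution, and it is the cubic term that provides this.

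\begin{thebibliography}{WORD03}

\bibitem[AL87]{AL87} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem[CM95]{CM95} L. A. Caffarelli and N. E. Muler, \emph{An $L^\infty$ bound for solutions of the Cahn--Hilliard equation}, Arch. Rational Mech. Anal. \textbf{133} (1995), 129--144.

\bibitem[DiB83]{DiB83} E. DiBenedetto, \emph{Continuity of weak solutions to a general porous medium equation}, Indiana Univ. Math. J. \textbf{32} (1983), 83--118.

\bibitem[DiB93]{DiB93} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem[DF85]{DF85} E. DiBenedetto and A. Friedman, \emph{H\"older estimates for nonlinear degenerate parabolic systems}, J. Reine Angew. Math. \textbf{357} (1985), 1--22.

\bibitem[DGV12]{DGV12} E. DiBenedetto, U. Gianazza and V. Vespri, \emph{Harnack's Inequality for Degenerate and Singular Parabolic Equations}, Springer, 2012.

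\bibitem[EK07a]{EK07a} A. Eden and V. K. Kalantarov, \emph{The convective Cahn--Hilliard equation}, Appl. Math. Lett. \textbf{20} (2007), 455--461.

\bibitem[EK07b]{EK07b} A. Eden and V. K. Kalantarov, \emph{3D convective Cahn--Hilliard equation}, Commun. Pure Appl. Anal. \textbf{6} (2007), 1075--1086.

\bibitem[EKZ13]{EKZ13} A. Eden, V. K. Kalantarov and S. V. Zelik, \emph{Global solvability and blow up for the convective Cahn--Hilliard equations with concave potentials}, J. Math. Phys. \textbf{54} (2013); arXiv:1208.3439.

\bibitem[EKHG02]{EKHG02} K. R. Elder, M. Katakowski, M. Haataja and M. Grant, \emph{Modeling elasticity in crystal growth}, Phys. Rev. Lett. \textbf{88} (2002), 245701.

\bibitem[GJO15]{GJO15} M. Goldman, M. Josien and F. Otto, \emph{New bounds for the inhomogeneous Burgers and the Kuramoto--Sivashinsky equations}, Comm. Partial Differential Equations \textbf{40} (2015), 2237--2265.

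\bibitem[GDN98]{GDN98} A. A. Golovin, S. H. Davis and A. A. Nepomnyashchy, \emph{A convective Cahn--Hilliard model for the formation of facets and corners in crystal growth}, Physica D \textbf{122} (1998), 202--230.

\bibitem[GNDZ01]{GNDZ01} A. A. Golovin, A. A. Nepomnyashchy, S. H. Davis and M. A. Zaks, \emph{Convective Cahn--Hilliard models: from coarsening to roughening}, Phys. Rev. Lett. \textbf{86} (2001), 1550--1553.

\bibitem[KNSS09]{KNSS09} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. \textbf{203} (2009), 83--105.

\bibitem[KS26]{KS26} \emph{Polylogarithmic velocity bounds and multiscale stability estimates for the Kuramoto--Sivashinsky equation on the real line}, preprint, arXiv:2612.32945.

\bibitem[Le90]{Le90} K.-t. Leung, \emph{Theory on morphological instability in driven systems}, J. Stat. Phys. \textbf{61} (1990), 345--364.

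\bibitem[LQT17]{LQT17} D. Li, Z. Qiao and T. Tang, \emph{Gradient bounds for a thin film epitaxy equation}, J. Differential Equations \textbf{262} (2017), 1720--1746; arXiv:1410.7572.

\bibitem[Li20]{Li20} N. Liao, \emph{A unified approach to the H\"older regularity of solutions to degenerate and singular parabolic equations}, J. Differential Equations \textbf{268} (2020), 5704--5750.

\bibitem[Ot09]{Ot09} F. Otto, \emph{Optimal bounds on the Kuramoto--Sivashinsky equation}, J. Funct. Anal. \textbf{257} (2009), 2188--2245.

\bibitem[PZ13]{PZ13} J. Pennant and S. Zelik, \emph{Global well-posedness in uniformly local spaces for the Cahn--Hilliard equation in $\mathbb R^3$}, Commun. Pure Appl. Anal. \textbf{12} (2013), 461--480; arXiv:1205.1403.

\bibitem[WORD03]{WORD03} S. J. Watson, F. Otto, B. Y. Rubinstein and S. H. Davis, \emph{Coarsening dynamics of the convective Cahn--Hilliard equation}, Physica D \textbf{178} (2003), 127--148.

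\end{thebibliography}

\end{document}
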